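\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\ind}[1]{\mathrel{\downarrow_{#1}}}

\title{A saturated model larger than its theory\\ always has the small index property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a subgroup of $\Aut(M)$ open if it contains the pointwise stabilizer of a set of size less than $|M|$. We give a short proof that if $M$ is saturated and $|M|>|Th(M)|$, then all subgroups of index at most $|M|$ are open. Melles and Shelah proved this for unsuperstable theories, and more generally when a suitable tree exists. We need neither assumption. We also show, from a measurable cardinal, that the index of a non-open subgroup can consistently be less than the number of branches of such a tree.
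\end{abstract}

\section{Introduction}

Fix a complete theory $T$ and a saturated model $M$ of $T$ of cardinality $\lambda>|T|\geq\aleph_0$. \emph{Small} means of cardinality less than $\lambda$, and a \emph{model} is an elementary submodel of $M$. We write $\Aut_A(M)$ for the pointwise stabilizer of $A$, and $u^f$ for $f^{-1}uf$. A subgroup of $\Aut(M)$ is \emph{open} if it contains $\Aut_A(M)$ for some small $A$. Our main result, Theorem \ref{main}, is that $M$ has the \emph{small index property}: if $G$ is not open, then
$$[\Aut(M):G]>\lambda .$$

Melles and Shelah [M Sh, Theorem 3.8] proved this assuming that there is a tree with at most $\lambda$ nodes and $\mu>\lambda$ branches, whose height is a regular cardinal $\geq\kappa_r(T)+\aleph_1$. They deduced the property for all unsuperstable theories. Theorem \ref{main} contains these results and also covers the superstable cases that they left.

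The introduction of [M Sh] announces the sharper bound $[\Aut(M):G]\geq\mu$, although their Theorem 3.8 states and proves only the bound displayed above. In Section 4, which is not needed for the main proof, we show that the sharper bound is not provable in ZFC, provided a measurable cardinal is consistent. (We do not reprove their separate bound $\lambda^{\aleph_0}$ for $\lambda$ of countable cofinality, [M Sh, Theorem 1.9].)

The proof in [M Sh] factors automorphisms along chains of saturated models of size $\lambda$ and then builds a tree of conjugacy equations. We use only small sets, and the cofinality of $\lambda$ plays no part. Suppose $G$ has index at most $\lambda$ and is not open. In each intersection $H_j$ of four conjugates of $G$ we choose a sufficiently generic element $u_j$. One back-and-forth then gives $f_1,\dots,f_4$ such that, for every $j$, a fixed word in $u_j^{f_1},\dots,u_j^{f_4}$ lies outside $G$. This is absurd when $H_j=\bigcap_i f_iGf_i^{-1}$.

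For a single automorphism, the back-and-forth with four conjugates is due to Lascar, who used it to prove simplicity theorems [L1], [L2]; see [BCHM] for a recent version. Definition \ref{spread} is an analogue for families of ``moving maximally'' in [T Z]. The use of generic families for the small index property goes back to [HHLS] and [L Sh]. What we add is that $\lambda$ equations can be solved with the same four conjugators, their right-hand sides being chosen along the way.

We reduce to the stable case exactly as [M Sh] does, by two quoted results. The first is due to Lascar and Shelah, the second to Shelah.

\begin{theorem}\label{LS}
If $\lambda^{<\lambda}=\lambda$, then $M$ has the small index property.
\end{theorem}
\begin{proof} This is the main result of [L Sh]. \end{proof}

\begin{theorem}\label{exist}
If a complete theory has a saturated model of cardinality $\lambda$, and $\lambda^{<\lambda}>\lambda$, then the theory is stable in $\lambda$.
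\end{theorem}
\begin{proof} This is part of [Sh c, VIII 4.7]. \end{proof}

From now on, therefore, $T$ is stable in $\lambda$. So the set $S(M)$ of complete $1$-types over $M$ has cardinality $\lambda$. We write $B\ind{A}C$ for nonforking independence and use only its basic properties [Sh c, III].

A set $A$ is \emph{invariant} under $f$ if $fA=A$. If $F\subseteq\Aut(M)$, then every set $A$ lies in a model of size at most $|A|+|F|+|T|$ that is invariant under $F$. By saturation, elementary maps between small sets extend to automorphisms of $M$. We record two standard facts.

\begin{lemma}\label{fork}
\begin{enumerate}
\item Let $\langle B_i\mid i\in I\rangle$ and $\langle B'_i\mid i\in I\rangle$ be families of supersets of a model $A$, each independent over $A$. If $e_i:B_i\to B_i'$ are elementary bijections fixing $A$ pointwise, then $\bigcup_i e_i$ is elementary.
\item Let the elements $\langle b_i\mid i\in I\rangle$ be independent over $D$, and let $E$ be small. Then $\{b_i\mid i\notin I_0\}\ind{D}E$ for some small $I_0\subseteq I$.
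\end{enumerate}
\end{lemma}
\begin{proof}
1. For two sets, $e_0(\tp(B_1/B_0))$ and $\tp(e_1B_1/B_0')$ are nonforking extensions of the stationary type $\tp(B_1/A)$, so they are equal. Induction gives the finite case, which suffices.

2. Local character gives $I_0$ of size at most $|E|+|T|$ such that $E$ is independent from $\{b_i\mid i\in I\}$ over $D\cup\{b_i\mid i\in I_0\}$. Since $\{b_i\mid i\notin I_0\}\ind{D}\{b_i\mid i\in I_0\}$, transitivity finishes the proof.
\end{proof}

\section{Constructing a spreading family}

Given automorphisms $\langle u_j\mid j\in J\rangle$, we add a new index $*$ and put $u_*=\mathrm{id}$ and $J^*=J\cup\{*\}$.

\begin{defi}\label{spread}
A small family $\langle u_j\mid j\in J\rangle$ of automorphisms \emph{spreads} if, for every small model $A$ invariant under all the $u_j$ and every small $B\supseteq A$, there is $k\in\Aut_A(M)$ such that $\langle u_jkB\mid j\in J^*\rangle$ is independent over $A$.
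\end{defi}

It is enough to deal with one element at a time.

\begin{lemma}\label{one}
Let $J$ be small. Suppose that for every $p\in S(M)$ and every small $E$ there is $a\in M$ such that, for all $j\in J^*$,
$$u_ja\ \text{ realizes }\ u_j(p)\res\big(E\cup\{u_ia\mid i\in J^*,\ i\neq j\}\big).$$
Then $\langle u_j\mid j\in J\rangle$ spreads.
\end{lemma}
\begin{proof}
Given $A$ and $B$, we extend $k=\mathrm{id}_A$ to an elementary map on $B$, element by element. Writing $R$ for the current range of $k$, we keep $\langle u_jR\mid j\in J^*\rangle$ independent over $A$. This holds at the start because $u_jA=A$, and at limits by finite character.

To add $b$ to the domain, let $p\in S(M)$ be a nonforking extension of $k(\tp(b/\dom k))$. Take $a$ as in the hypothesis for $E=\bigcup_{j\in J^*}u_jR$, and put $k(b)=a$. Since $u_j(p)$ does not fork over $u_jR$,
$$u_ja\ind{u_jR}\ \bigcup_{i\neq j}u_i(R\cup\{a\}).$$
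So, by transitivity, the family stays independent as we adjoin $u_ja$ to $u_jR$ for one $j$ after another. When $B$ is exhausted, extend $k$ to an automorphism.
\end{proof}

\begin{lemma}\label{family}
Let $H_j$, for $j<\lambda$, be subgroups of $\Aut(M)$ of index at most $\lambda$. There are $u_j\in H_j$ and an increasing continuous chain $\langle J_\alpha\mid\alpha\leq\lambda\rangle$, with $J_\alpha\subseteq\alpha$ and $J_\lambda=\lambda$, such that $\langle u_j\mid j\in J_\alpha\rangle$ spreads for every $\alpha<\lambda$.
\end{lemma}
\begin{proof}
Let $\{d_\zeta\mid\zeta<\lambda\}\subseteq\Aut(M)$ meet every right coset of every $H_j$, and let $C_\xi$ be the group generated by $\{d_\zeta\mid\zeta<\xi\}$. Write $M=\{x_\xi\mid\xi<\lambda\}$. Let $\langle p_\xi\mid\xi<\lambda\rangle$ list $S(M)$, each type occurring $\lambda$ times. For each $p\in S(M)$ fix a model $N_p$ of size at most $|T|$ over which $p$ does not fork.

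In $\lambda$ stages we choose elements $a_\xi$ and build automorphisms $m_j$, for $j<\lambda$, as increasing unions of elementary maps that are empty at first. At any moment of stage $\xi$, let $Z$ be the closure under $C_\xi$ of everything used so far: the models $N_{p_\zeta}$ for $\zeta\leq\xi$, the $a_\zeta$ already chosen, and the current domains and ranges of the $m_j$. Stage $\xi$ has three steps.
\begin{enumerate}
\item Extend each $m_j$ with $j<\xi$ so that its domain and range contain $N_{p_\xi}\cup\{x_\zeta\mid\zeta<\xi\}$.
\item Choose $a_\xi$ realizing $p_\xi\res Z$.
\item For each $j<\xi$ in turn, choose $m_j(a_\xi)$ realizing $m_j(p_\xi)\res Z$, updating $Z$ before each choice.
\end{enumerate}
Here $m_j(p_\xi)$ is the nonforking extension to $M$ of $m_j(p_\xi\res N_{p_\xi})$. It is the image of $p_\xi$ under any automorphism extending $m_j$, so step 3 keeps $m_j$ elementary. Stage $\xi$ needs at most $|\xi|+|T|$ new elements. Hence $Z$ is always small and the choices are possible.

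When the $m_j$ are complete, choose $c_j\in C_\lambda\cap H_jm_j^{-1}$ and put
$$u_j=c_jm_j\in H_j,\qquad J_\alpha=\{j<\alpha\mid c_j\in C_\alpha\}.$$
We check the hypothesis of Lemma \ref{one} for $J=J_\alpha$, where $\alpha<\lambda$. Given $p$ and $E$, let
$$\Xi=\{\xi\mid\alpha\leq\xi<\lambda,\ p_\xi=p\},\qquad D=\bigcup_{j\in J^*}u_jN_p,$$
and put $m_*=c_*=\mathrm{id}$.

For $(\xi,j)\in\Xi\times J^*$, consider the set $Z$ over which $m_j(a_\xi)$ was chosen. It is invariant under $c_i$ for all $i\in J^*$. Therefore $u_ja_\xi$ realizes $u_j(p)\res Z$. For the same reason $Z$ contains $D$, and it contains $u_ia_\zeta$ for every pair $(\zeta,i)\in\Xi\times J^*$ treated earlier. As $u_j(p)$ does not fork over the model $u_jN_p\subseteq D$, the elements
$$\langle u_ja_\xi\mid(\xi,j)\in\Xi\times J^*\rangle$$
are independent over $D$, and $u_ja_\xi$ realizes the stationary type $u_j(p)\res D$.

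Since $|\Xi|=\lambda$, Lemma \ref{fork}(2) gives $\xi\in\Xi$ with $\{u_ja_\xi\mid j\in J^*\}\ind{D}E$. Then each $u_ja_\xi$ is independent from $E\cup\{u_ia_\xi\mid i\in J^*,\ i\neq j\}$ over $D$. By stationarity, $a=a_\xi$ is as required.
\end{proof}

\section{Proving the small index property}

\begin{notation}
Given the $u_j$ and a pair $\sigma=(f,g)$ of automorphisms, put
$$w_j(\sigma)=(u_j^f)^{-1}u_j^g.$$
Invariance, restriction and agreement for pairs refer to both coordinates. Note that if $A$ is invariant under $u_j$ and $\sigma$, and $\sigma'$ agrees with $\sigma$ on $A$, then $w_j(\sigma')$ agrees with $w_j(\sigma)$ on $A$.
\end{notation}

\begin{lemma}\label{step}
Suppose $\langle u_j\mid j\in J\rangle$ spreads, and $A$ is a small model invariant under $\sigma$ and these $u_j$. For $j\in J$ let $t_j\in\Aut(M)$ agree with $w_j(\sigma)$ on $A$. Then for every small $B$ there is a pair $\sigma'$, agreeing with $\sigma$ on $A$, such that $w_j(\sigma')$ agrees with $t_j$ on $B$ for all $j\in J$.
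\end{lemma}
\begin{proof}
Enlarge $B$ so that it contains $A$ and is invariant under the $t_j$. Let $\sigma=(f,g)$. Apply Definition \ref{spread} to $fB$ and replace $f$ by $kf$; then do likewise for $g$. Nothing has changed on $A$, and now each of the families
$$\langle u_j^fB\mid j\in J^*\rangle,\qquad\langle u_j^gB\mid j\in J^*\rangle$$
is independent over $A$.

For $j\in J$, the automorphism $u_j^ft_j(u_j^g)^{-1}$ fixes $A$ pointwise and maps $u_j^gB$ onto $u_j^fB$. For the index $*$ take the identity of $B$. By Lemma \ref{fork}(1), these maps between the two families have a common extension $e\in\Aut_B(M)$. Thus $eu_j^g=u_j^ft_j$ on $B$. Put $\sigma'=(fe,g)$. For $b\in B$ we have $t_jb\in B$, so
\[ w_j(\sigma')b=e^{-1}(u_j^f)^{-1}e\,u_j^gb=e^{-1}t_jb=t_jb. \qedhere \]
\end{proof}

\begin{theorem}\label{main}
Every saturated model $M$ of cardinality $\lambda>|Th(M)|$ has the small index property.
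\end{theorem}
\begin{proof}
By Theorems \ref{LS} and \ref{exist} we may keep the assumption that $T$ is stable in $\lambda$. Suppose $G$ has index at most $\lambda$ and is not open. Then
\begin{quote}
$(*)$ on any small set $A$, any automorphism $h$ agrees with an automorphism outside $G$.
\end{quote}
Indeed, if $h\in G$, take $hk$ with $k\in\Aut_A(M)\setminus G$.

The group $G$ has at most $\lambda$ conjugates. Let $\langle H_j\mid j<\lambda\rangle$ list the intersections of four of them, repetitions allowed. Each $H_j$ has index at most $\lambda$, so we may take $u_j$ and $J_\alpha$ from Lemma \ref{family}. Write $M=\{x_\alpha\mid\alpha<\lambda\}$.

By induction on $\alpha<\lambda$ we choose pairs of automorphisms $\sigma_\alpha,\tau_\alpha$, models $A_\alpha\subseteq B_\alpha$ of size at most $|\alpha|+|T|$, and automorphisms $h_j\notin G$ for $j\in J_\alpha$, such that:
\begin{enumerate}
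\item $A_\alpha$ is invariant under $\sigma_\alpha$, $B_\alpha$ is invariant under $\tau_\alpha$, both are invariant under $u_j$ for $j\in J_\alpha$, and $x_\alpha\in B_\alpha$;
\item if $\beta<\alpha$, then $B_\beta\subseteq A_\alpha$, $\sigma_\alpha$ agrees with $\sigma_\beta$ on $A_\beta$, and $\tau_\alpha$ agrees with $\tau_\beta$ on $B_\beta$;
\item $w_j(\tau_\alpha)=h_jw_j(\sigma_\alpha)$ on $A_\alpha$, for all $j\in J_\alpha$.
\end{enumerate}
At each stage $B_\alpha$ is chosen last, to satisfy 1. Since $J_0=\emptyset$, we can start with identity maps and any model $A_0$ of size at most $|T|$.

\emph{Successor stages.} Apply Lemma \ref{step} to $\sigma_\alpha$ over $A_\alpha$, with $t_j=h_j^{-1}w_j(\tau_\alpha)$ for $j\in J_\alpha$. This gives $\sigma_{\alpha+1}$ such that
$$h_jw_j(\sigma_{\alpha+1})=w_j(\tau_\alpha)\ \text{ on }B_\alpha\qquad(j\in J_\alpha).$$
Choose $A_{\alpha+1}\supseteq B_\alpha$ as in 1. Now apply Lemma \ref{step} to $\tau_\alpha$ over $B_\alpha$, with $t_j=h_jw_j(\sigma_{\alpha+1})$ for $j\in J_\alpha$. This gives $\tau_{\alpha+1}$ such that 3 holds on $A_{\alpha+1}$ for these $j$.

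For $j\in J_{\alpha+1}\setminus J_\alpha$, use $(*)$ to choose $h_j\notin G$ agreeing with $w_j(\tau_{\alpha+1})w_j(\sigma_{\alpha+1})^{-1}$ on $A_{\alpha+1}$. That model is invariant under $w_j(\sigma_{\alpha+1})$, so 3 holds for the new $j$ too.

\emph{Limit stages.} Let $A_\alpha=\bigcup_{\beta<\alpha}A_\beta=\bigcup_{\beta<\alpha}B_\beta$. Then $\bigcup_{\beta<\alpha}\sigma_\beta\res A_\beta$ and $\bigcup_{\beta<\alpha}\tau_\beta\res B_\beta$ are pairs of elementary permutations of $A_\alpha$. Extend them to pairs of automorphisms $\sigma_\alpha$ and $\tau_\alpha$. If $\beta<\alpha$ and $j\in J_\beta$, then by 1 we have $w_j(\sigma_\alpha)=w_j(\sigma_\beta)$ on $A_\beta$ and $w_j(\tau_\alpha)=w_j(\tau_\beta)$ on $B_\beta$. As $J_\alpha=\bigcup_{\beta<\alpha}J_\beta$, condition 3 follows.

Finally take the same unions at $\alpha=\lambda$, where $A_\lambda=M$. We obtain pairs of automorphisms $\sigma=(f_1,f_2)$ and $\tau=(f_3,f_4)$ with
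$$w_j(\tau)w_j(\sigma)^{-1}=h_j\notin G\qquad\text{for all }j<\lambda.$$
Choose $j$ with $H_j=\bigcap_{i=1}^4f_iGf_i^{-1}$. Since $u_j\in H_j$, all four conjugates $u_j^{f_i}$ lie in $G$. Hence $w_j(\tau)w_j(\sigma)^{-1}\in G$, a contradiction.
\end{proof}

\begin{coro}[Melles and Shelah]
Let $M$ be saturated of cardinality $\lambda>|T|$. If $T$ is unsuperstable, or if there is a tree as described in the introduction, then every non-open subgroup of $\Aut(M)$ has index greater than $\lambda$.
\end{coro}

\section{The index need not reach the number of branches}

For the theory of an infinite set with no structure we have $\kappa_r(T)=\aleph_0$ and $\Aut(M)=\mathrm{Sym}(\lambda)$. We show that the bound $[\Aut(M):G]\geq\mu$ can fail even here. The use of measurable cardinals to produce subgroups of unexpectedly small index is due to Shelah and Thomas [Sh T], who also showed that a non-open subgroup can consistently have index less than $2^\lambda$. The diagonal argument below is in the spirit of the constructions of nonregular ultrafilters, as in [Lav].

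\begin{theorem}\label{counter}
Let $\lambda$ be measurable and let $\mu=(2^\lambda)^+$. In some forcing extension preserving all cardinals $\geq\lambda$, there are a tree of height $\omega_1$ with fewer than $\lambda$ nodes and at least $\mu$ cofinal branches, and a non-open subgroup of $\mathrm{Sym}(\lambda)$ of index less than $\mu$.
\end{theorem}
\begin{proof}
``Almost all $n$'' will mean all but finitely many $n<\omega$.

\emph{The forcing.} Let $I={}^\omega\omega$. Let $\mathcal F$ be the proper filter on $I$ generated by the sets $\{s\mid\forall n\ s(n)\geq H(s\res n)\}$, for $H:{}^{<\omega}\omega\to\omega$. Then $Z\in\mathcal F$ if and only if $\{s\mid n^\frown s\in Z\}\in\mathcal F$ for almost all $n$.

Let $X=\mu\times\lambda$. A condition $p\in P$ assigns to each $s\in I$ a partial function $p(s)$ from $X$ to $2$, in such a way that the support $\bigcup_s\dom p(s)$ is countable. Put $q\leq p$ ($q$ is stronger) if $\{s\mid q(s)\supseteq p(s)\}\in\mathcal F$. By the $\Delta$-system lemma, antichains have size at most $2^{2^{\aleph_0}}<\lambda$. So cardinals $\geq\lambda$ are preserved and $\lambda$ stays regular.

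Define the \emph{components} $p_n\in P$ of $p$ by $p_n(s)=p(n^\frown s)$. Every $\omega$-sequence of conditions is the sequence of components of a condition, and
$$q\leq p\iff q_n\leq p_n\text{ for almost all }n.$$
When forming a descending sequence $\langle r^k\mid k<\omega\rangle$ we may arrange that $r^{k+1}_n\leq r^k_n$ for all $n$, because changing finitely many components gives an equivalent condition. Then any $q$ with $q_n\leq r^n_n$ for all $n$ is a lower bound. So $P$ is countably closed. Let $K\subseteq P$ be generic. We claim:
\begin{quote}
$(\dagger)$ if $O\in V[K]$ is dense in $P$, then some $q\in K$ has all its components in $O$.
\end{quote}
Let $r^0$ force that $\dot O$ is dense. Form a descending sequence as above, choosing at step $k$ conditions $q_k\leq r^k_k$ and $r^{k+1}\leq r^k$ with $r^{k+1}\Vdash q_k\in\dot O$. The condition with components $q_k$ lies below every $r^k$, so it forces all its components into $\dot O$. By genericity, $(\dagger)$ follows.

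\emph{The tree.} Let $L$ be the reduced power ${}^I2/\mathcal F$, computed in $V$. For $\xi<\mu$ and $\alpha<\omega_1$, some $p\in K$ has $(\xi,\alpha)\in\dom p(s)$ for every $s$. Let $b_\xi(\alpha)\in L$ be the class of $s\mapsto p(s)(\xi,\alpha)$; this does not depend on $p$. As supports are countable, genericity makes the $b_\xi$ distinct. So the tree ${}^{<\omega_1}L$ has at least $\mu$ cofinal branches. Its nodes all lie in $V$, so there are fewer than $\lambda$ of them.

\emph{The subgroup.} In $V$, let $j:V\to N$ be the ultrapower embedding given by a normal measure on $\lambda$. It fixes $I$ and $\mathcal F$, and $N$ is closed under $\lambda$-sequences. Hence $j(P)$ is defined from $j(X)$ just as $P$ is from $X$, and $j(p)$ is the copy of $p$ on $j[X]$.

The set $Y=j(X)\setminus j[X]$ has size $\mu$, since it contains $j[\mu]\times\{\lambda\}$ and $|j(X)|\leq\mu^\lambda=\mu$. Using a bijection between $X$ and $Y$, identify $j(P)$ with $P\times P$: the pair $(p,q)$ stands for $j(p)$ together with the copy of $q$ on $Y$. By elementarity, if $p\Vdash\varphi(\dot x)$, then $(p,q)$ forces $\varphi(j(\dot x))$ over $N$ for every $q$.

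Work now in $V[K]$. Say that a statement is \emph{eventually forced} if, for some $p\in K$, the pair $(p,p_n)$ forces it for almost all $n$. Any stronger member of $K$ is again a witness, so finitely many such statements have a common witness. For $Z\subseteq\lambda$ with name $\dot Z$, put $Z\in\mathcal D$ if ``$\lambda\in j(\dot Z)$'' is eventually forced. By the preceding remarks, this does not depend on the name, and $\mathcal D$ is a proper filter containing all final segments of $\lambda$. Let
$$G=\big\{\pi\in\mathrm{Sym}(\lambda)\mid\{\alpha\mid\pi(\alpha)=\alpha\}\in\mathcal D\big\}.$$
Every small subset of $\lambda$ is contained in some $\alpha<\lambda$, and a permutation whose set of fixed points is exactly $\alpha$ lies outside $G$. So the subgroup $G$ is not open.

\emph{The index.} Given $\pi\in\mathrm{Sym}(\lambda)$, choose a name $\dot\pi$ for it that is forced to be a permutation of $\lambda$. By genericity, the set
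$$O=\{q\in P\mid(p,q)\text{ decides }j(\dot\pi)(\lambda)\text{ for some }p\in K\}$$
is dense. By $(\dagger)$ there are $q\in K$, conditions $p^n\in K$ and ordinals $\gamma_\pi(n)<j(\lambda)$ such that $(p^n,q_n)$ forces $j(\dot\pi)(\lambda)=\gamma_\pi(n)$ for every $n$. By countable closure, $\gamma_\pi\in V$, and some $p\in K$ lies below $q$ and all the $p^n$. Thus
$$(p,p_n)\Vdash j(\dot\pi)(\lambda)=\gamma_\pi(n)\quad\text{for almost all }n.$$
If $\gamma_\pi=\gamma_\rho$, then $j(\dot\pi)(\lambda)=j(\dot\rho)(\lambda)$ is eventually forced. So $\pi$ and $\rho$ agree on a set in $\mathcal D$, and $\pi G=\rho G$. In $V$ there are at most $|j(\lambda)|^{\aleph_0}\leq2^\lambda<\mu$ possible sequences $\gamma_\pi$. Hence $G$ has index less than $\mu$.
\end{proof}

If $2^\lambda=\lambda^+$ in the ground model, then this subgroup has index exactly $\lambda^+$. So the bound in Theorem \ref{main} can be attained even when there is a tree with more than $\lambda^+$ branches.

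\begin{center}
REFERENCES
\end{center}

\begin{enumerate}
\item {[BCHM]} T. Blossier, Z. Chatzidakis, C. Hardouin and A. Martin-Pizarro, \emph{Simplicity of the automorphism group of fields with operators}, arXiv:2209.10891.

\item {[HHLS]} W. Hodges, I. Hodkinson, D. Lascar and S. Shelah, \emph{The small index property for $\omega$-stable $\omega$-categorical structures and for the random graph}, J. London Math. Soc. 48 (1993), 204--218.

\item {[L1]} D. Lascar, \emph{Les automorphismes d'un ensemble fortement minimal}, J. Symbolic Logic 57 (1992), 238--251.

\item {[L2]} D. Lascar, \emph{The group of automorphisms of the field of complex numbers leaving fixed the algebraic numbers is simple}, in Model Theory of Groups and Automorphism Groups, London Math. Soc. Lecture Note Ser. 244, 1997.

\item {[L Sh]} D. Lascar and S. Shelah, \emph{Uncountable saturated structures have the small index property}, Bull. London Math. Soc. 25 (1993), 125--131.

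\item {[Lav]} R. Laver, \emph{Saturated ideals and nonregular ultrafilters}, in Patras Logic Symposion, North-Holland, 1982.

\item {[M Sh]} G. Melles and S. Shelah, \emph{A saturated model of an unsuperstable theory of cardinality greater than its theory has the small index property}, arXiv:math/9308216. Theorem numbers refer to this version.

\item {[Sh c]} S. Shelah, \emph{Classification theory and the number of non-isomorphic models}, revised edition, North-Holland, 1990.

\item {[Sh T]} S. Shelah and S. Thomas, \emph{Subgroups of small index in infinite symmetric groups II}, J. Symbolic Logic 54 (1989), 95--99.

\item {[T Z]} K. Tent and M. Ziegler, \emph{On the isometry group of the Urysohn space}, J. London Math. Soc. 87 (2013), 289--303.
\end{enumerate}

\end{document}
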